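# Persistent observables of spinning bodies in nonlinear plane wave spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flanagan, Grant, Harte and Nichols showed that, in an exact plane wave, the persistent observables of geodesic observers are fixed by the transverse Jacobi propagators. They obtained the observables of a spinning particle only to linear order in spin. In this paper, we treat all orders in spin and wave amplitude, for conservative bodies with general spin-induced and tidal couplings, and we determine when the propagators still suffice. The scattering separates exactly into a symplectic matrix, built from the propagators, and a Hamiltonian map that acts on the spin. For a body whose only additional coupling is the quadrupole of a black hole, this map is exactly the identity. For every other quadrupole coefficient, the two factors are independent: vacuum waves of arbitrarily small curvature produce any prescribed matrix while approximating any member of an explicit infinite-dimensional group of spin maps. No finite list of continuous observables then determines the scattering, and waves that leave every geodesic unchanged can make a spinning body move chaotically.

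## I. Introduction

Persistent gravitational wave observables compare a system before and after a burst of radiation. Flanagan, Grant, Harte and Nichols defined three of them [1]: curve deviation, a holonomy, and the changes in the separation, momentum and spin of a spinning test particle. Their main result in nonlinear plane waves [2] is that the first two, for geodesic observers, depend only on the final values of the transverse Jacobi propagators and their derivatives. They computed the third perturbatively, since no solution of the fully nonlinear Mathisson–Papapetrou equations was available. They also suggested that the propagators do not determine it even at linear order in spin.

Several parts of this problem have been solved. With the Tulczyjew spin condition used in [2], Mohseni, Tucker and Wang [3] found the momentum in a linearly polarized wave. They reduced the remaining motion to two nonlinear equations, which they solved for special spin directions. Wang [4] recently gave the general solution at linear order in spin, and asked whether an exact decoupling exists beyond that order. Andrzejewski [5] solved the problem with a different spin condition, under which the spin tensor is parallel transported. Quadrupoles have been included to first order [6], and massless spinning particles were treated in [7].

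In this paper, we find the exact decoupling for the Tulczyjew condition, with higher multipoles included. We then use it to establish how far the main result of [2] extends to spinning bodies.

### A. Simplified model of a spinning body

The reason that a spin can record more than a geodesic is visible in the two equations

$$
\xi''=f(u)\,\xi,\qquad \theta'=\kappa f(u). \tag{1.1}
$$

Here $f$ stands for the curvature, $\xi$ for a separation, and $\theta$ for a precession angle. Replace $f(u)$ by $\eta^2f(\eta u)$, with $\eta$ small. The first equation is merely rescaled, while the total precession tends to zero. If we use $\eta f(\eta u)$ instead, the total precession is unchanged.

A weak pulse of the second kind can therefore set the spin, and weak pulses of the first kind can then adjust the geodesics without disturbing it. In the full problem, $\kappa$ vanishes at the black hole value of the quadrupole. When it does not vanish, the two polarizations act on the spin by nonlinear flows that do not commute.

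### B. Results

Let $C$ be the spin-induced quadrupole coefficient, so that $C=0$ for the particle of [2] and $C=1$ for a black hole. By the *state* of a body in a flat region we mean its straight worldline, its momentum and its spin. We obtain three results.

First, the map from incoming to outgoing states is exactly a product $\Sigma\times\Phi$. The matrix $\Sigma$ is made of Jacobi propagators. The *spin map* $\Phi$ is generated by the explicit Hamiltonian (3.4) on the sphere of spin directions. The observables of [1] are given to all orders in Eq. (3.10). For the particle of [2] in a linearly polarized wave, $\Phi$ is given by elliptic functions.

Second, for a quadrupolar body with $C=1$ in vacuum, $\Phi$ is exactly the identity. The main result of [2] therefore extends to the outgoing state of this body, to all orders in spin. It extends to every $C$ at linear order in spin, contrary to the suggestion in [2].

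Third, for $C\neq1$ there is no relation between $\Sigma$ and $\Phi$. Our main theorem, stated in Sec. IV A, shows that one can prescribe $\Sigma$ exactly and $\Phi$ to any accuracy within an infinite-dimensional group $\mathcal G$, for a whole range of momenta at once. For the particle of [2], the group $\mathcal G$ contains every spin map that occurs, so the theorem identifies the closure of the set of possible scattering laws.

The second result has precursors. Suppression of spin entanglement and spin deflection for black hole multipoles was found perturbatively in two-body scattering [8]. In [5], a nonminimal spin coupling multiplies the integrated-curvature terms in the spin tensor by a factor that vanishes for one value of the coupling. To our knowledge, the exact statements above are new.

### C. Summary and conventions

Section II reviews plane waves and spinning bodies. Section III separates the equations of motion and computes the observables. Section IV proves the main theorem, using two facts established in the appendices. We conclude in Sec. V.

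We use the metric and curvature conventions of [2]. Indices $i,j$ are transverse, and a prime denotes $d/du$. The matrix $J$ is the rotation $J(a_1,a_2)=(-a_2,a_1)$. A $2\times2$ matrix acts on a three-vector through its first two components.

## II. Review of plane waves and spinning bodies

### A. Geodesics and Jacobi propagators

In Brinkmann coordinates, a plane wave has the metric

$$
ds^2=-2\,du\,dv+x\cdot A(u)x\,du^2+dx\cdot dx, \tag{2.1}
$$

where $A$ is a symmetric $2\times2$ matrix. We take $A$ to be smooth and supported inside $(u_0,u_1)$. In vacuum $A$ is trace free, and so $J^TAJ=-A$.

Along a timelike geodesic, $\chi=du/d\tau$ is constant and

$$
x''=Ax,\qquad v-\tfrac12x\cdot x'-\frac{u}{2\chi^2}=\text{const}. \tag{2.2}
$$

Let $K$ and $G$ be the matrix solutions of the first equation with $K=G'=1$ and $K'=G=0$ at $u_0$. The transverse Jacobi propagators of [2] are $K$ and $G/(u-u_0)$. We collect their values at $u_1$ into

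$$
M=\begin{pmatrix}K&G\\K'&G'\end{pmatrix},\qquad
\Sigma=F(-u_1)\,M\,F(u_0),\qquad
F(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}. \tag{2.3}
$$

Both the *transfer matrix* $M$ and the *memory matrix* $\Sigma$ lie in $\mathrm{Sp}(4,\mathbb R)$. The latter maps the incoming value of $(x-ux',x')$ to the outgoing value, and does not depend on $u_0$ or $u_1$. If $\Sigma=1$, every geodesic that crosses the wave emerges as though there had been no wave.

### B. Adapted frames

We describe a vector $Y$ by components $(Y^u,Y^-,Y^i)$, where $Y^-=Y^v-\frac12(x\cdot Ax)Y^u$. Its squared norm is $-2Y^uY^-+Y^iY^i$, and its covariant differential is

$$
DY=\big(dY^u,\;\; dY^--(Ax)_iY^i\,du,\;\; dY^i-(Ax)^iY^u\,du\big). \tag{2.4}
$$

Let $k=\partial_v=(0,1,0)$. For $\chi>0$ and $\lambda\in\mathbb R^2$, the vectors

$$
E_0=\chi\Big(1,\ \frac1{2\chi^2}+\frac{|\lambda|^2}2,\ \lambda\Big),\qquad
E_i=(0,\lambda_i,\delta_i^j),\qquad E_3=\frac k\chi-E_0 \tag{2.5}
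$$

form an orthonormal frame, which we take to be positively oriented. Every future-directed unit timelike vector equals $E_0$ for one choice of $(\chi,\lambda)$. Equation (2.4) gives $DE_i=\beta_ik$, where $\beta=d\lambda-Ax\,du$. Hence

$$
E_j\cdot DE_i=0,\qquad E_3\cdot DE_i=\chi\beta_i. \tag{2.6}
$$

The Riemann tensor is $-A_{ij}\,(du\wedge dx^i)\otimes(du\wedge dx^j)$. The forms $du$ and $du\wedge dx^i$ are parallel, and their components in the frame (2.5) are constants times $\chi$. The components of $\nabla^rR$ in this frame are therefore fixed linear functions of $\chi^{r+2}A^{(r)}(u)$. In particular, they do not depend on $x$, $v$ or $\lambda$.

### C. Spinning bodies

We use the standard variational description of a conservative spinning body [9,10]. Its variables are a worldline $z$ and an orthonormal frame $(e_0,e_1,e_2,e_3)$ along it. Its action is the integral of

$$
\vartheta=\mu\,e_0\cdot dz+S\,e_2\cdot De_1 . \tag{2.7}
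$$

The spin magnitude $S>0$ is constant. The dynamical mass $\mu>0$ is a smooth function of the frame components of $R,\nabla R,\dots,\nabla^NR$, for some finite $N$. It is invariant under rotations about $e_3$, and equals $m$ in flat spacetime. The momentum and spin tensor are $p^a=\mu e_0^a$ and $S^{ab}=2Se_1^{[a}e_2^{b]}$, so the Tulczyjew condition $S^{ab}p_b=0$ holds identically.

To recover the usual equations, displace the worldline by $Y^a$ and rotate the parallel-transported frame by $\Theta_{ab}=\Theta_{[ab]}$. Write $\delta\mu=Y^a\nabla_a\mu+\Theta_{ab}\mu^{ab}$, with $\mu^{ab}$ antisymmetric. Then

$$
\delta\vartheta=p_aDY^a+\Theta_{ab}\,dz^ap^b-\tfrac12S^{ab}D\Theta_{ab}-\tfrac12R_{abcd}S^{ab}Y^cdz^d+(e_0\cdot dz)\,\delta\mu .
$$

Integration by parts gives

$$
\begin{aligned}
Dp_a&=-\tfrac12R_{abcd}\,dz^bS^{cd}+(e_0\cdot dz)\nabla_a\mu,\\
DS^{ab}&=2p^{[a}dz^{b]}-2(e_0\cdot dz)\,\mu^{ab}.
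\end{aligned} \tag{2.8}
$$

For $\mu=m$, these are the full Mathisson–Papapetrou equations. We call this case the *pole–dipole particle*. Since the Tulczyjew condition conserves its mass and spin magnitude, all of its motions arise from (2.7).

In vacuum, we assume that the term linear in the undifferentiated curvature is the usual parity-even quadrupole [10]:

$$
\mu^2=m^2-CS^2R_{0303}+\cdots . \tag{2.9}
$$

The omitted terms are arbitrary, provided that they contain derivatives of the curvature or are at least quadratic in it. If they are absent, we call the body *quadrupolar*.

## III. Persistent observables

### A. Separation of the equations of motion

Set $e_0=E_0$, and let $c_1,c_2,n\in\mathbb R^3$ be the components of $e_1,e_2,e_3$ along $(E_1,E_2,E_3)$. Define

$$
s=Sn,\qquad P=\mu\chi=p^u,\qquad \zeta=\frac{Js}{\mu}. \tag{3.1}
$$

By Sec. II B, $\mu$ depends only on $u$, $\chi$ and $n$.

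We use $P$ as a coordinate in place of $\chi$, on the branch where $\partial(\mu\chi)/\partial\chi>0$ and $\chi=P/m$ in flat regions. For the pole–dipole particle, this is no restriction. For a general body and a compact range of $P$, the implicit function theorem provides the branch whenever $\|A\|_{C^N}$ is small enough. The wave may last for any length of time.

Using Eqs. (2.5) and (2.6), and $n=c_1\times c_2$, the two terms of the action become

$$
\begin{aligned}
\mu\,e_0\cdot dz&=-P\,dv+P\lambda\cdot dx-\Big[\frac{\mu^2}{2P}+\frac P2\big(|\lambda|^2-x\cdot Ax\big)\Big]du,\\
S\,e_2\cdot De_1&=S\,c_2\cdot dc_1+\chi(s_1\beta_2-s_2\beta_1)\\
&=S\,c_2\cdot dc_1+P\zeta\cdot(d\lambda-Ax\,du).
\end{aligned}
$$

We now shift the position:

$$
X=x-\zeta,\qquad V=v-\lambda\cdot\zeta. \tag{3.2}
$$

The transverse shift also appears in [5], where the different spin condition makes it constant. Here it is dynamical. Nevertheless, we have the identities

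$$
-dv+\lambda\cdot dx+\zeta\cdot d\lambda=-dV+\lambda\cdot dX,\qquad
x\cdot Ax-2\zeta\cdot Ax=X\cdot AX-\zeta\cdot A\zeta .
$$

With no approximation, therefore,

$$
\vartheta=-P\,dV+P\lambda\cdot dX+S\,c_2\cdot dc_1-\Big[\frac{m^2}{2P}+\frac P2\big(|\lambda|^2-X\cdot AX\big)+h\Big]du, \tag{3.3}
$$

where

$$
h(u,P,n)=\frac{\mu^2-m^2}{2P}+\frac P2\,\zeta\cdot A\zeta . \tag{3.4}
$$

The function $h$ does not involve $X$, $\lambda$ or $V$.

The form (3.3) is canonical, with $u$ as time. Varying $V$, $\lambda$ and $X$ gives

$$
P'=0,\qquad X'=\lambda,\qquad X''=AX. \tag{3.5}
$$

Varying $P$ gives

$$
V'=\tfrac12\big(|\lambda|^2+X\cdot AX\big)+\frac{m^2}{2P^2}-\frac{\partial h}{\partial P}. \tag{3.6}
$$

The first term on the right is $\frac12(X\cdot\lambda)'$, so we define

$$
W=V-\tfrac12X\cdot\lambda-\frac{m^2u}{2P^2}. \tag{3.7}
$$

Finally, rotating $(c_1,c_2,n)$ by an infinitesimal vector $\theta$ changes $S\,c_2\cdot dc_1$ by $s\cdot d\theta$, and changes $s$ by $\theta\times s$. The remaining equations are thus

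$$
s'=\frac{\partial h}{\partial s}\times s,\qquad W'=-\frac{\partial h}{\partial P}. \tag{3.8}
$$

Equations (3.5) and (3.8) are equivalent to Eqs. (2.8), in vacuum or not. Substituting them into the metric gives the proper time along the worldline:

$$
\Big(\frac{d\tau}{du}\Big)^2=\frac{m^2}{P^2}-2\frac{\partial h}{\partial P}-\zeta\cdot A\zeta-|\zeta'|^2 . \tag{3.9}
$$

In particular, the worldline is timelike when $\|A\|_{C^{N+1}}$ is small.

### B. Values of the observables

Equations (3.8), together with $P'=0$, define a Hamiltonian flow on the variables $(W,P,n)$. Evolution through the whole wave gives the spin map

$$
\Phi:(W,P,n)\longmapsto\big(W+\Delta W(P,n),\ P,\ n_{\rm out}(P,n)\big).
$$

For each $P$, it includes an area-preserving map of the sphere and a longitudinal displacement.

In a flat region, the quantities $(X-u\lambda,\lambda;\,W,P,n)$ are constant, and they are coordinates on the space of states. The map from incoming to outgoing states is therefore exactly $\Sigma\times\Phi$.

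The observables of [1] refer to a geodesic observer with whom the body is initially comoving. An isometry places this observer at $x=0$, where the coordinate basis is parallel. Let $\xi$ be the initial transverse separation. Then

$$
X_{\rm out}=K(\xi-\zeta_{\rm in}),\qquad \lambda_{\rm out}=K'(\xi-\zeta_{\rm in}),
$$

with $\zeta=Js/m$ at both ends. At equal values of $u$, the changes in the separation, momentum and spin vector are

$$
\begin{aligned}
\Delta\xi^\perp&=(K-1)\xi+\zeta_{\rm out}-K\zeta_{\rm in},\\
\Delta\xi^v&=\tfrac12\lambda_{\rm out}\cdot(X_{\rm out}+2\zeta_{\rm out})+\Delta W,\\
\Delta p&=P\big(\lambda_{\rm out}^i\partial_i+\tfrac12|\lambda_{\rm out}|^2\partial_v\big),\\
\Delta(Se_3)&=\sum_{\alpha=1}^3\big[s^\alpha_{\rm out}E_\alpha(\lambda_{\rm out})-s^\alpha_{\rm in}E_\alpha(0)\big].
\end{aligned} \tag{3.10}
$$

These formulas hold to all orders in separation, spin and curvature.

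References [1,2] pair points of equal proper time. To use that convention, subtract from $\Delta\xi$ the final four-velocity of the body multiplied by

$$
\Delta\tau=\int_{u_0}^{u_1}\Big(\frac{d\tau}{du}-\frac mP\Big)du, \tag{3.11}
$$

where $d\tau/du$ is given by Eq. (3.9). This only moves the final point along the outgoing worldline.

### C. The black hole quadrupole

From now on we consider vacuum waves. Then $S^2R_{0303}=-\chi^2s\cdot As$ and $\zeta\cdot A\zeta=-s\cdot As/\mu^2$.

For a quadrupolar body, Eq. (2.9) becomes $\mu^2=m^2+CP^2s\cdot As/\mu^2$. Thus

$$
h=(C-1)\frac{P\,s\cdot As}{2\mu^2},\qquad
\mu^2=\tfrac12\Big(m^2+\sqrt{m^4+4CP^2s\cdot As}\Big). \tag{3.12}
$$

The branch required in Sec. III A exists whenever $4|C|P^2S^2\|A(u)\|<m^4$ for all $u$.

For $C=1$, the function $h$ vanishes identically, and so $\Phi$ is the identity. By Eqs. (2.2), (3.5) and (3.7), the shifted curve $(u,V,X)$ is then an exact timelike geodesic. The observables are given by Eq. (3.10) with $s_{\rm out}=s_{\rm in}$ and $\Delta W=0$. *The outgoing state of this body is determined by the transverse Jacobi propagators, to all orders in spin.*

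For a general body, Taylor's theorem applied to Eqs. (2.9) and (3.4) gives

$$
h=\kappa P\,n\cdot An+O\Big(|A|^2+\sum_{r=1}^N|A^{(r)}|\Big),\qquad \kappa=\frac{(C-1)S^2}{2m^2}. \tag{3.13}
$$

The same estimate holds for each derivative of the remainder with respect to $P$ and $n$, uniformly on compact ranges of $P$.

### D. Example of a linearly polarized wave

Consider the pole–dipole particle in the wave $A=f(u)\,\mathrm{diag}(1,-1)$. In terms of $t=(PS/m^2)\int_{u_0}^uf$, Eq. (3.8) becomes Euler's equations for a top:

$$
\frac{dn}{dt}=(n_2n_3,\ n_1n_3,\ -2n_1n_2).
$$

The quantity $e=n_1^2-n_2^2$ is conserved. Apart from the fixed points $(0,0,\pm1)$, the solutions with $e\ge0$ are

$$
n=\big(b_1\,\mathrm{dn}\,\psi,\ b_2\,\mathrm{cn}\,\psi,\ -\sqrt2\,b_2\,\mathrm{sn}\,\psi\big),\qquad
\Delta W=\frac{S^2e}{2m^2}\int f\,du. \tag{3.14}
$$

Here $b_1^2=(1+e)/2$, $b_2^2=(1-e)/2$, $\psi=\psi_0+\sqrt2\,b_1t$, and the modulus is $|b_2/b_1|$. For $e<0$, exchange $n_1$ and $n_2$. This completes the solution for every profile $f$ and every initial spin.

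As a check, take $n=(1,0,0)$, $\xi=0$ and $P=m$. Equation (3.10) gives

$$
\Delta\xi^v=\frac{S^2}{2m^2}\Big[(K_{22}-2)K_{22}'+\int f\,du\Big],
$$

which agrees with the special solution in Eq. (64) of [3].

### E. Observables at low orders in spin

To expand in spin, we fix the wave and let $\mu/m$ be a fixed function of the dimensionless quantities $(S/m)^{r+2}\nabla^rR$. Quadrupolar bodies are of this type. With $\Gamma=\int A\,du$, Eq. (3.8) gives

$$
\begin{aligned}
s_{\rm out}-s_{\rm in}&=(C-1)\frac P{m^2}(\Gamma s)\times s+O(S^3),\\
\Delta W&=-(C-1)\frac{s\cdot\Gamma s}{2m^2}+O(S^3).
\end{aligned} \tag{3.15}
$$

Since also $\Delta\tau=O(S^2)$, the propagators determine all of the observables at linear order in spin.

Reference [2] denotes the coefficients of $s^i/m$ and $s^i\xi^j/m$ in $\Delta\xi$ by $\Upsilon$ and $\Psi$. Using the symmetry of $K^TK'$, we find from Eq. (3.10) that

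$$
\Upsilon=(1-K)J,\qquad \Psi^v{}_{ij}=\Upsilon^l{}_i\,K'_{lj}. \tag{3.16}
$$

The first expression equals the integral in Eq. (3.34) of [2], by Eq. (2.23a) of that paper.

The second does not agree with the integral for $\Psi$ given there, which motivated the suggestion of nonlocality. For the sample waveform of [2], that integral is of second order in the amplitude, whereas (3.16) is at least of third order. There is an independent check of (3.16). Displacing the body by $\xi$ is equivalent to displacing the reference geodesic, so $\Psi^v{}_{ij}$ must be the derivative of $\Upsilon^v{}_i$ with respect to the observer's position. That derivative is also listed in Eq. (3.34) of [2], and it coincides with our expression.

Now suppose that $C=1$, with the higher couplings left arbitrary. Then $h$ begins at order $S^3$, with a term linear in $A'$. At order $S^4$ it has a term linear in $A''$, together with any curvature-squared term from $\mu^2$. Since $n'=O(S^2)$, holding $n$ fixed on the right-hand sides of (3.8) causes an error of order $S^5$. The terms in $A'$ and $A''$ then integrate to zero.

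The propagators therefore determine the outgoing state of any such body through cubic order in spin. They determine it through quartic order if $\mu^2$ has no term quadratic in the undifferentiated curvature.

## IV. Independence from the Jacobi propagators

### A. The possible spin maps

Fix a compact interval $I\subset(0,\infty)$ of momenta $P$. Spin maps commute with translations of $W$, so we compare them in the $C^r$ norms on the compact space $I\times S^2$.

Let $\sigma(n)=(-n_2,n_1,-n_3)$. We denote by $\mathcal F$ the space of smooth real functions $f(P,n)$ such that

$$
f(P,\sigma n)=-f(P,n),\qquad f\big(P,(0,0,\pm1)\big)=0. \tag{4.1}
$$

Let $\mathcal G$ be the group of maps generated, through Eq. (3.8), by smooth time-dependent Hamiltonians in $\mathcal F$.

This group is large. The quarter sphere $Q=\{n_2>0,\ n_3>0\}$ has four disjoint images under the powers of $\sigma$. Every Hamiltonian compactly supported in $Q$, with arbitrary dependence on $P$, therefore extends to an element of $\mathcal F$.

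**Theorem.** *Consider any body of Sec. II C with $C\ne1$. Let $\Sigma_*\in\mathrm{Sp}(4,\mathbb R)$, $\Phi_*\in\mathcal G$, $r\ge N+1$ and $\varepsilon>0$ be given. Then there is a smooth, compactly supported vacuum profile with $\|A\|_{C^r}<\varepsilon$ whose memory matrix is exactly $\Sigma_*$ and whose spin map is within $\varepsilon$ of $\Phi_*$ in $C^r$.*

For the pole–dipole particle, $h=\kappa P\,n\cdot An$ lies in $\mathcal F$ at each $u$. Hence $\Phi\in\mathcal G$ for every vacuum wave, however strong. For this particle the theorem is thus sharp: the attainable pairs $(\Sigma,\Phi)$ form a dense subset of $\mathrm{Sp}(4,\mathbb R)\times\mathcal G$.

### B. Construction of the wave

By a *pulse* we mean a smooth vacuum profile on a finite interval that vanishes near both ends. When pulses are placed one after another, their transfer matrices multiply and their spin maps compose. We use two facts, which are proved in the appendices:

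- **(A)** Finite products of the flows of $f_+=P(n_1^2-n_2^2)$ and $f_\times=2Pn_1n_2$ are dense in $\mathcal G$, in the $C^\infty$ topology.
- **(B)** Every element of $\mathrm{Sp}(4,\mathbb R)$ is the transfer matrix of some pulse.

We also use the two rescalings of Sec. I A. In the variable $t=\eta u$, the spin Hamiltonian is $h/\eta$, on an interval that does not depend on $\eta$.

For the *slowed* pulse $\eta A(\eta u)$, Eq. (3.13) gives

$$
h/\eta=\kappa P\,n\cdot A(t)n+O(\eta). \tag{4.2}
$$

For the *dilated* pulse $\eta^2A(\eta u)$, it gives $h/\eta=O(\eta)$, so the spin map tends smoothly to the identity as $\eta\to0$. The transfer matrix of the dilated pulse is exactly

$$
D_\eta MD_\eta^{-1},\qquad D_\eta=\begin{pmatrix}\eta^{-1/2}&0\\0&\eta^{1/2}\end{pmatrix}. \tag{4.3}
$$

Under either rescaling, the profile tends to zero in every $C^r$ norm. We now build the wave in three stages, starting at $u=0$.

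*The first stage sets the spin.* By (A), we can approximate $\Phi_*$ by a finite product of flows of $f_+$ and $f_\times$. Take one linearly polarized bump for each factor, with integral equal to the flow time divided by $\kappa$. This is the only step that uses $C\neq1$. By Eq. (4.2), a sufficiently slowed copy of this train is as weak as we wish, and its spin map is as close as we wish to the chosen product. Fix such a copy, and let $M_1$ be its transfer matrix.

*The second stage sets the transfer matrix.* By (B), there is a pulse with transfer matrix $M_2=\Sigma_*M_1^{-1}$. Dilate it by $\eta$. Precede it by a pulse with transfer matrix $D_\eta$, and follow it by one with transfer matrix $D_\eta^{-1}$. The total is

$$
D_\eta^{-1}\big(D_\eta M_2D_\eta^{-1}\big)D_\eta=M_2. \tag{4.4}
$$

The matrices $D_\eta$ commute with each other, so the two outer pulses can be dilated by any further factor $\tilde\eta$ without changing (4.4). Choose first $\eta$, and then $\tilde\eta$, small. All three pulses are then arbitrarily weak, and their spin maps are arbitrarily close to the identity. The wave built so far occupies an interval $[0,T]$ and has transfer matrix $\Sigma_*$. By decreasing $\tilde\eta$, we can make $T$ as large as we wish.

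*The third stage accounts for the elapsed time.* The construction (4.4), with large dilation factors, produces any transfer matrix in an arbitrarily short interval. We may therefore fix, in advance, a pulse of length $T_*<1$ whose transfer matrix is $F(1)$. Append this pulse after dilating it by $\eta_3=(1-T_*)/T$. Its transfer matrix becomes $F(1/\eta_3)$, and the complete wave ends at

$$
u_1=T+T_*/\eta_3=1/\eta_3 .
$$

The total transfer matrix is $F(u_1)\Sigma_*$, so the memory matrix is exactly $\Sigma_*$. When $T$ is large, $\eta_3$ is small, and this last pulse is also weak and has a spin map close to the identity. This proves the theorem.

### C. Consequences

*When the propagators suffice.* Suppose that, for some body, the outgoing state depends on the wave only through $\Sigma$, for all vacuum waves in a $C^r$ neighborhood of flat spacetime. The last two stages above work for every $C$. They produce any given $\Sigma$ with a spin map arbitrarily close to the identity. Hence $\Phi$ must be the identity throughout the neighborhood, and the theorem forces $C=1$. The scattering law of Sec. III C is thus the only one that the propagators can determine. For a quadrupolar body, they determine the outgoing state if and only if $C=1$.

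*The order at which they fail.* Slowing a pulse preserves $\Gamma$, while dilation multiplies it by $\eta$. The same construction therefore gives waves with a fixed $\Sigma$ and with $\Gamma$ arbitrarily close to any symmetric trace-free matrix. By Eq. (3.15), the failure for $C\ne1$ begins exactly at quadratic order in spin.

*No finite list of observables suffices.* Let $C\neq1$. Fix $P$ and $q$ distinct points of $Q$. By Appendix A, the iterated brackets of $f_+$ and $f_\times$ span a dense subspace of $\mathcal F$. Their vector fields therefore span the tangent space of $(S^2)^q$ at all such configurations.

By Krener's theorem, stated in Appendix B, some product of $2q$ flows sends its flow times locally diffeomorphically to the final positions of the points. The convergence in (4.2) also holds for derivatives with respect to the bump amplitudes, so this remains true for a sufficiently slowed train. Thus $A\mapsto\Phi$ is injective on an open subset of a $2q$-dimensional space of weak profiles. By invariance of domain, fewer than $2q$ continuous real functionals of $A$ cannot determine $\Phi$. Since $q$ is arbitrary, no finite number can.

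*Chaos without geodesic memory.* Again let $C\neq1$, and take $\Sigma_*=1$. The geodesic curve deviation and holonomy observables computed in [2] then have their flat-space values. Choose $\Phi_*$ to have a transverse homoclinic point in $Q$, for example by cutting off a periodically forced, undamped Duffing oscillator. Such a point persists under $C^1$-small perturbations and implies a Smale horseshoe [11].

Repeating the resulting wave periodically gives a vacuum spacetime of arbitrarily small curvature. In the gaps between repetitions, its geodesics coincide with those of flat spacetime. The spin dynamics, however, has positive topological entropy for every $P\in I$, and the worldline follows the spin through $x=X+Js/\mu$.

## V. Discussion

We have determined how far the description of persistent observables by Jacobi propagators extends beyond geodesics. It holds at linear order in spin, and it holds exactly for the outgoing state of a quadrupolar body with the black hole coefficient. For any other coefficient, the ten parameters of the memory matrix must be supplemented by an infinite-dimensional spin map that is independent of them.

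These statements have three limitations.

1. A real black hole has higher multipoles. With these included, we have shown that the spin map is trivial only through the orders given in Sec. III E.
2. The result for $C=1$ concerns the outgoing state. The proper time along the Tulczyjew worldline still contains the term $\Delta\tau=P\,s\cdot\Gamma s/(2m^3)+O(S^4)$, which the propagators do not fix.
3. The waves of Sec. IV have small curvature but long duration. They can focus geodesics many times, and they are not described by the expansion in amplitude used in [2].

Part of the calculation extends to *pp*-waves, in which $x\cdot Ax$ is replaced by a general function $\mathcal H(u,x)$. For the pole–dipole particle, the shift (3.2) still brings the action to canonical form. The Hamiltonian becomes

$$
\frac{m^2}{2P}+\frac P2|\lambda|^2-\frac P2\big[\mathcal H-\zeta\cdot\nabla\mathcal H\big]_{x=X+\zeta}.
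$$

Position and spin separate when $\mathcal H$ is quadratic, but in general they remain coupled.

## Appendix A: Flows generated by the two polarizations

In this appendix, we prove (A). The method, which combines brackets with polynomial approximation in a parameter, is familiar from ensemble control [12].

Let $\bar{\mathcal K}$ be the $C^\infty$ closure of the group generated by the flows of $f_+$ and $f_\times$. Let $\mathfrak g$ be the set of smooth functions on $I\times S^2$ whose flows lie in $\bar{\mathcal K}$ for all times. This set is closed under limits and real multiples. It is closed under sums by the Trotter product formula, applied to the flows and to their prolongations to jets.

If $f,g\in\mathfrak g$ and $\varphi_t$ is the flow of $g$, then $f\circ\varphi_t\in\mathfrak g$, because its flow is conjugate by $\varphi_t$ to that of $f$. Differentiating at $t=0$ shows that $\{f,g\}\in\mathfrak g$. A time-dependent flow is a limit of products of autonomous ones. It therefore suffices to show that the closed Lie algebra generated by $f_+$ and $f_\times$ contains $\mathcal F$. Let $\mathfrak h$ be the complexification of this algebra.

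Put $w=n_1+in_2$ and $y=n_3$, so that $Pw^2$ and $P\bar w^2$ lie in $\mathfrak h$. Dropping a constant factor $1/S$, the brackets are $\{w,y\}=iw$ and $\{w,\bar w\}=-2iy$, and $P$ acts as a parameter. For functions $U$ and $g$ of $(P,y)$, we find

$$
\{w^2,\bar w^2U\}=2i\,\partial_y\big[(1-y^2)^2U\big], \tag{A1}
$$

$$
\{w^2U,g\}=2i\,w^2U\,\partial_yg, \tag{A2}
$$

$$
\{w^2,w^{2j}U\}=2i\,w^{2j+2}\,\partial_yU. \tag{A3}
$$

Let $\mathcal U$ be the closed linear space of smooth functions $U(P,y)$ with $w^2U\in\mathfrak h$. It contains $P$. If $U\in\mathcal U$ is real, then $\bar w^2U\in\mathfrak h$ as well. Equations (A1) and (A2) then show that $\mathcal U$ is stable under multiplication by

$$
P\,\partial_y^2\big[(1-y^2)^2U\big].
$$

For $U=P$, this multiplier is $-4\rho_1$, where $\rho_1=P^2(1-3y^2)$. For $U=P\rho_1$, it is

$$
P^4(-10+84y^2-90y^4)=-10\rho_1^2+24\rho_2,\qquad \rho_2=P^4y^2 .
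$$

Hence $\mathcal U$ is stable under multiplication by every polynomial in $\rho_1$ and $\rho_2$. Moreover,

$$
\rho_1^2+12\rho_2=P^4(1+3y^2)^2>0,\qquad 2P^2=\rho_1+\sqrt{\rho_1^2+12\rho_2}.
$$

It follows that $P$, $P^{-1}$ and $y^2=\rho_2/P^4$ are smooth functions of $(\rho_1,\rho_2)$ near the compact image of $I\times[-1,1]$. They can therefore be approximated, with any number of derivatives, by polynomials in $\rho_1$ and $\rho_2$. We conclude that $\mathcal U$ contains every polynomial in $P$ and $y^2$.

By induction using (A3), $\mathfrak h$ now contains $P^lw^{2j}y^b$ and its complex conjugate, for all $l,b\ge0$ and $j\ge1$ with $j+b$ odd.

Next, let $g(P,y)$ be a polynomial that is odd in $y$ and vanishes at $y=\pm1$. Its integral from $y=-1$ is even and has double zeros at $\pm1$. It thus has the form $(1-y^2)^2U$ with $U$ even, and (A1) shows that $g\in\mathfrak h$.

On the sphere, $w\bar w=1-y^2$, and $\sigma$ acts by $w\mapsto iw$ and $y\mapsto-y$. The functions just obtained therefore span all polynomials that satisfy (4.1).

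These polynomials are dense in $\mathcal F$. Given $f\in\mathcal F$, approximate it smoothly by polynomials, and project them onto their $\sigma$-odd parts. Then subtract $y$ times the value at the north pole. The result satisfies (4.1) and still converges to $f$. This proves (A).

## Appendix B: Transfer matrices of vacuum pulses

In this appendix, we prove (B) by a standard control argument. It uses the alternating lenses of accelerator optics [13] and Krener's theorem [14]. The latter states that if the iterated brackets of a family of smooth vector fields span the tangent spaces of a $d$-dimensional manifold, then, from any starting point, some composition of $d$ of their flows has rank $d$ as a function of the flow times, at a point where all the times are positive.

The transfer matrices of pulses form a semigroup $\mathcal R$, which contains $F(t)$ for $t>0$. For symmetric trace-free $B$, a narrow bump with integral $B$ has a transfer matrix that tends to

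$$
L(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}.
$$

The convergence includes derivatives with respect to $B$. In particular, the closure $\bar{\mathcal R}$ contains every $L(B)$.

Take $B=b\,\mathrm{diag}(1,-1)$. In each of the two transverse directions, the matrix $Z=F(t)L(B)F(t)L(-B)$ has determinant one and trace $2-t^2b^2$. For $b=\sqrt2/t$, we therefore have $Z^4=1$, and

$$
F(-t)=L(B)F(t)L(-B)Z^3\in\bar{\mathcal R}.
$$

Hence $\bar{\mathcal R}$ contains the group generated by all $F(t)$ and $L(B)$.

These matrices are the flows of the quadratic Hamiltonians $|\lambda|^2$ and $X\cdot BX$, up to constant factors. Successive Poisson brackets give $X\cdot B\lambda$, $\lambda\cdot B\lambda$, $|X|^2$, $X\cdot\lambda$ and $X\cdot J\lambda$. Together these span all ten quadratic forms. Since $\mathrm{Sp}(4,\mathbb R)$ is connected, $\mathcal R$ is dense in it.

By Krener's theorem, some product of ten factors, each a lens or a free propagation of positive length, has full rank in its ten parameters. The rank is unchanged when the lenses are replaced by sufficiently narrow bumps. Thus $\mathcal R$ contains a nonempty open set $\mathcal O$.

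For any symplectic $M$, the open set $M\mathcal O^{-1}$ meets the dense set $\mathcal R$. Therefore $M\in\mathcal R\mathcal O\subset\mathcal R$, which proves (B).

## References

[1] É. É. Flanagan, A. M. Grant, A. I. Harte and D. A. Nichols, Phys. Rev. D **99**, 084044 (2019).

[2] É. É. Flanagan, A. M. Grant, A. I. Harte and D. A. Nichols, Phys. Rev. D **101**, 104033 (2020), arXiv:1912.13449. Equation numbers refer to the arXiv version.

[3] M. Mohseni, R. W. Tucker and C. Wang, "On the motion of spinning test particles in plane gravitational waves," arXiv:gr-qc/0308042.

[4] K. Wang, "Analytic solution for the motion of spinning particles in plane gravitational wave spacetime," arXiv:2601.21438.

[5] K. Andrzejewski, "Dynamics of spinning particles in pp-wave spacetimes," arXiv:2602.24267.

[6] D. Bini, P. Fortini, A. Geralico and A. Ortolan, "Dixon's extended bodies and impulsive gravitational waves," arXiv:0910.2846.

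[7] A. I. Harte, T. B. Mieling, M. A. Oancea and E. Steininger, Phys. Rev. D **111**, 024034 (2025), arXiv:2407.00174.

[8] R. Aoude *et al.*, "The silence of binary Kerr," arXiv:2007.09486; B.-T. Chen *et al.*, "Minimal spin deflection of Kerr-Newman and supersymmetric black hole," arXiv:2106.12518.

[9] H. P. Künzle, J. Math. Phys. **13**, 739 (1972).

[10] J. Vines, D. Kunst, J. Steinhoff and T. Hinderer, Phys. Rev. D **93**, 103008 (2016), arXiv:1601.07529.

[11] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Chaps. 4 and 5.

[12] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[13] E. D. Courant and H. S. Snyder, Ann. Phys. (N.Y.) **3**, 1 (1958).

[14] A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), Chap. 8.
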